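\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ul}{\mathrm{ul}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf The lifetime of superoscillations in a bounded potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Superoscillations are known to survive the Schr\"odinger evolution for the free particle and for several potentials whose Green's function is under control. We determine exactly how long they survive in an arbitrary bounded periodic potential and, uniformly with respect to their position, in an arbitrary bounded potential on the line. For the standard sequence with limit $e^{iax}$ the lifetime is $\rho/(2\kappa(a))$, where $\rho$ is the half-width of the strip of analyticity of the potential and $\kappa(a)$ is explicit. After that time the solutions are unbounded on every open set, and we compute their exponential rate of growth. In particular, a periodic potential preserves superoscillations for all times if and only if it is entire.
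\end{abstract}

\section{Introduction}

For $a>1$ let $g(u)=\cos u+ia\sin u$ and
\[
F_n(x)=g(x/n)^n=\sum_{j=0}^nC_je^{ik_jx},\qquad k_j=1-\frac{2j}n,\quad
C_j=\frac{(-1)^j}{2^n}\binom nj(a+1)^{n-j}(a-1)^j .
\]
All the frequencies lie in $[-1,1]$, and yet $F_n(x)\to e^{iax}$. Aharonov asked whether this behavior is stable under the equation
\[
i\partial_t\psi=H\psi,\qquad H=-\partial_x^2+V(x).
\]
If $U(t)$ denotes the evolution and $e_k(x)=e^{ikx}$, the question is whether $U(t)F_n\to U(t)e_a$. This is called persistence of superoscillations, or the supershift property of the solutions.

Aharonov, Colombo, Sabadini, Struppa and Tollaksen prove persistence for $V=0$ in \cite[Theorem 5.1.4]{memoir}, and they also treat the harmonic oscillator. The free evolution for finite $n$ is analyzed in \cite{BP}. Many particular potentials have been added since; see \cite{PW} and the account in \cite{S}. The most general results we know are those of Aharonov, Behrndt, Colombo and Schlosser \cite{ABCS} and of Schlosser \cite{S}. They give sufficient conditions, which require the Green's function to extend holomorphically to a sector with suitable bounds, and which are verified on explicitly solvable models. For smooth periodic potentials, Colombo, Sabadini, Struppa and Yger obtained a distributional series for $U(t)e_k$ and pointed out that analyticity in $k$ may be lost; see \cite[\S4]{Talbot}, \cite[\S2]{regular} and Remark \ref{entirek} below. As they also show in \cite{regular}, the loss of analyticity does not by itself rule out a supershift. We know of no earlier necessary condition on $V$ for persistence.

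Here we give a condition on $V$ itself that is both necessary and sufficient. Let $V\in L^\infty(\R)$ be real. Denote by $\rho=\rho(V)\in[0,\infty]$ the supremum of the $r>0$ such that $V$ has a bounded holomorphic extension to $|\Im z|<r$, with $\rho=0$ if there is no such $r$. Put
\begin{equation}\label{T}
\kappa=\max_{u>0}\frac{\log|g(u)|}{u},\qquad T=\frac{\rho}{2\kappa},\qquad
\Gamma(t)=\max_{0\le u\le\pi/2}\Big\{\log|g(u)|-\frac{\rho u}{2t}\Big\}\quad(t>0),
\end{equation}
with $\Gamma=0$ if $\rho=\infty$. The function $\Gamma$ is continuous and nondecreasing, and it is positive exactly when $t>T$.

We prove that $U(t)F_n\to U(t)e_a$ locally uniformly for $|t|<T$, with error $O(1/n)$. If $V$ is periodic, we prove that for all bounded open intervals $J$ and $I$
\begin{equation}\label{intro}
\limsup_{n\to\infty}\frac1n\log^+\|U(\cdot)F_n\|_{L^2(J\times I)}=\Gamma\big(\sup_{t\in J}|t|\big).
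\end{equation}
Thus $T$ is the exact lifetime, and convergence never returns on an open set. For a general bounded $V$ the same formula holds once we translate $F_n$ and $I$ together and take the supremum of the norms over a relatively dense set of translations. Some such uniformity is needed, since a compactly supported perturbation changes $\rho$ but does not affect persistence at one fixed position. We do not decide what happens at $|t|=T$, and we do not treat unbounded or time-dependent potentials.

The value of $T$ has a heuristic explanation. At distance $nu$ from the origin, $F_n$ has size $|g(u)|^n$. The potential transfers a fraction $e^{-\rho p}$ of this amplitude to momentum $p$, and that part reaches the origin at time $t$ when $2tp=nu$. The difficulty is to show that multiple scattering cannot cancel this contribution. For a single incoming frequency it can (Remark \ref{lame}).

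\bigskip
\noindent{\bf Overview of the paper.}
Section 2 collects estimates for $F_n$. Section 3 studies functions of $H$ by means of the wave equation. Section 4 recovers the strip of analyticity of $V$ from the growth of the iterates $H^je_k$; this is the step that excludes cancellation. Section 5 contains the two main results, Theorems \ref{persist} and \ref{break}, and their consequences.

Throughout, intervals have positive length, except for the delay sets of Definition \ref{packet}. Adding a constant to $V$ only changes a phase, so we assume $V\ge1$. The positive constants $C,c$ may change from line to line. They never depend on $n$, on the momentum $p$, or on the base points $y,x_0$.

\section{Basic estimates for the superoscillating sequence}

On the real axis $|g|$ is even and $\pi$-periodic, and it increases from $1$ to $a$ on $[0,\pi/2]$.

\begin{lemma}\label{Fn}
The following properties hold.
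\begin{itemize}
\item[(1)] There are $\eta,A_0>0$ such that $g$ has no zeros in $|\Im u|\le\eta$ and, for such $u$ and all $z\in\C$,
$|F_n(nu+z)|\le|g(u)|^ne^{A_0|z|}$.
\item[(2)] On every horizontal strip, $|F_n(z)-e^{iaz}|\le Cn^{-1}|z|^2e^{\kappa|\Re z|}$.
\item[(3)] For $\epsilon>0$, the sum of the $|C_j|$ with $|k_j-1/a|>\epsilon$ is at most $2a^ne^{-n\epsilon^2/2}$.
\item[(4)] For every $\delta>0$ there is an interval $K\subset[-1,1]$, centered at $1/a$, such that
\[
\sup_{\xi\in\R}\Big|\sum_jC_jc_je^{ik_j\xi}\Big|\le a^ne^{-\delta n}
\quad\Longrightarrow\quad |c_j|\le Ce^{-\delta n/2}\ \text{ whenever }k_j\in K.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose a closed strip without zeros and a bound $A_0\ge1$ for $|g'/g|$ on it. From $g(u+v)=g(u)\cos v+g'(u)\sin v$ we get $|g(u+v)|\le|g(u)|e^{A_0|v|}$, which is (1).

For (2) put $u=z/n$. Then $|g(u)-e^{iau}|\le C|u|^2$, and both $|g(u)|$ and $|e^{iau}|$ are at most $e^{\kappa|\Re u|+C/n}$. Now factor the difference of the $n$-th powers.

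Finally, $a^{-n}|C_j|$ is the binomial distribution with parameter $\theta=(a-1)/(2a)$, and $1-2\theta=1/a$. So (3) is Hoeffding's inequality. By Stirling's formula $|C_j|\ge ca^ne^{-\delta n/2}$ for $j/n$ close enough to $\theta$. This gives (4), because the supremum of a trigonometric polynomial bounds its coefficients.
\end{proof}

We shall also need to propagate smallness from a discrete set.

\begin{lemma}\label{small}
Let $\Omega\subset\C$ be a bounded domain, $K\subset\Omega$ a compact real interval, $K'\subset\Omega$ a compact set, and $L,\delta>0$. There are $C,\delta'>0$ with the following property for large $n$. If $b$ is holomorphic with $|b|\le1$ in $\Omega$, and every subinterval of $K$ of length $L/n$ contains a point where $|b|\le e^{-\delta n}$, then $|b|\le Ce^{-\delta'n}$ on $K'$.
\end{lemma}

\begin{proof}
Shrink $K$ so that $4|K|<\dist(K,\partial\Omega)$. Let $N=\lfloor\epsilon n\rfloor$ with $\epsilon\le|K|/(2L)$. Divide $K$ into $2N$ equal parts, and take one of the given points in every second part. These $N$ nodes are separated by at least $|K|/(2N)$, so their Lebesgue constant on $K$ is at most
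\[
\sum_{i=1}^N\frac{(2N)^{N-1}}{(i-1)!\,(N-i)!}\le(4e)^N.
\]
The remainder of Lagrange interpolation is at most $|K|^N\sup_K|b^{(N)}|/N!\le4^{-N}$. Hence $|b|\le(4e)^Ne^{-\delta n}+4^{-N}$ on $K$, which is exponentially small if $\epsilon$ is small. The two-constants theorem in $\Omega\setminus K$ completes the proof.
\end{proof}

\section{Functions of the Hamiltonian}

\subsection{Evolution of bounded data}

The operators $\cos(s\sqrt H)$ and $\sin(s\sqrt H)/\sqrt H$ have norm at most one on $L^2$ and enlarge supports by at most $|s|$. In particular they act on $L^2_{\rm loc}$. We use this as in Cheeger, Gromov and Taylor \cite{CGT}. Let $\|f\|_\ul=\sup_y\|f\|_{L^2(y,y+1)}$.

Let $m$ be even, integrable and bounded in $C^2(\R)$. Take an even Schwartz function $\varphi$ with integral one and Fourier transform supported in $(-1,1)$. For $d\ge1$, the convolution $m_d$ of $m$ with $d\varphi(d\,\cdot)$ satisfies $|m-m_d|\le Cd^{-2}\|m''\|_\infty$, and $m_d(\sqrt H)$ enlarges supports by less than $d$. So for unit intervals $Q,Q'$
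\begin{equation}\label{off}
\|1_Q\,m(\sqrt H)1_{Q'}\|\le C\|m\|_{C^2}(1+\dist(Q,Q'))^{-2}.
\end{equation}
Summing over $Q'$ extends $m(\sqrt H)$ to a bounded operator for $\|\cdot\|_\ul$. The extension is continuous in $L^2_{\rm loc}$ on $\|\cdot\|_\ul$-bounded sets, so the identities of the functional calculus carry over from $L^2$. Local $L^2$ bounds for $v$ and $Hv$ control $v$ and $v'$ pointwise. Hence, for rapidly decreasing $m$,
\begin{equation}\label{sup}
\|m(\sqrt H)f\|_{W^{1,\infty}}\le C\|(1+q^2)m(q)\|_{C^2}\|f\|_\ul .
\end{equation}

\begin{definition}
For $f\in W^{2,\infty}(\R)$ we set $U(t)f=m_t(\sqrt H)(1+H)f$, where $m_t(q)=e^{-itq^2}/(1+q^2)$.
\end{definition}

This is the $L^2_{\rm loc}$ limit of $e^{-itH}(e^{-\epsilon x^2}f)$ as $\epsilon\downarrow0$, which is the regularization used in \cite{ABCS}. By \eqref{off},
\begin{equation}\label{crude}
\|U(t)f\|_\ul\le C(1+t^2)\|f\|_{W^{2,\infty}}.
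\end{equation}

We call $r$ \emph{admissible} if $0<r<\rho$, or if $r=\rho=0$. For entire $f$ and real $s,y$ put
\[
W_f(s,y)=\cos(s\sqrt H)f(y),\qquad
f^*(y,s)=\sup\big\{|f(z)|:\dist(z,[y-|s|,y+|s|])\le r+2\big\}.
\]

\begin{lemma}\label{wave}
If $\rho>0$, then $W_f$ and $\partial_yW_f$ extend holomorphically in $s$ to $|\Im s|<\rho$. For every admissible $r$, real $s$ and $|\sigma|\le r$,
\[
|W_f(s+i\sigma,y)|+|\partial_yW_f(s+i\sigma,y)|\le C(1+|s|)f^*(y,s).
\]
\end{lemma}

\begin{proof}
If $r=0$, apply finite propagation speed to $f$ and $Hf$. Otherwise fix $r<r_1<\min(\rho,r+1)$ and $x\in\R$. In the complex domain $|s|+|z-x|<r_1$, Picard iteration along straight segments solves
\[
W(s,z)=\frac{f(z+s)+f(z-s)}2-\frac12\int_0^s\int_{z-s+s'}^{z+s-s'}V(\zeta)W(s',\zeta)\,d\zeta\,ds',
\]
with $|W|\le C\sup_{|z-x|\le r_1}|f|$. This is the wave equation $W_{ss}=-HW$ with data $(f,0)$, so Cauchy's inequalities give
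\[
|H^jf(x)|\le C(2j)!\,r_1^{-2j}\sup_{|z-x|\le r_1}|f(z)|.
\]
The even and odd $s$-derivatives of $W_f$ are $\cos(s\sqrt H)(-H)^jf$ and $\sin(s\sqrt H)H^{-1/2}(-H)^{j+1}f$. Therefore, for real $s$,
\[
\|\partial_s^lW_f(s,\cdot)\|_{L^2(y-1,y+1)}\le C(l+1)!\,r_1^{-l}(1+|s|)f^*(y,s).
\]
Since $\partial_y^2W_f=\partial_s^2W_f+VW_f$, we get pointwise bounds for $\partial_s^lW_f$ and $\partial_y\partial_s^lW_f$ with $(l+3)!$ in place of $(l+1)!$. It remains to sum the Taylor series.
\end{proof}

For $p\ge0$ let $P_p=h_p(\sqrt H)$, where $h_p(q)=e^{-(q-p)^2}+e^{-(q+p)^2}$. A Gaussian integration gives
\begin{equation}\label{kernel}
P_pU(t)f(y)=\frac{e^{-itp^2}}{\sqrt{\pi(1+it)}}\int_\R
\exp\Big(ips-\frac{(s-2tp)^2}{4(1+it)}\Big)W_f(s,y)\,ds .
\end{equation}
The right side makes sense for every entire $f$ of exponential type. Moving the contour to $\Im s=r$, with $r$ admissible, we obtain for bounded $t$
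\begin{equation}\label{basic}
|P_pU(t)f(y)|\le Ce^{-rp}\int_\R e^{-c(s-2tp)^2}(1+|s|)f^*(y,s)\,ds .
\end{equation}

\subsection{Wave packets}

In this subsection $p$ is large and $\Delta_p=\{q\in\C:|q-p|<p/2\}$. Fix $\chi\in C_c^\infty(2/3,4/3)$ equal to one near $1$.

\begin{definition}\label{packet}
Let $S\subset[-Cp,Cp]$ be a compact interval or a point. A \emph{packet with delays in $S$} is a holomorphic function $m$ on $\Delta_p$ such that
\[
|m(q)|\le Cp^C\,|e^{-(q-p)^2}|\,\max_{s\in S}|e^{-isq}|.
\]
We write $\Op(m)=\chi(\sqrt H/p)\,m(\sqrt H)$.
\end{definition}

By \eqref{sup}, applied to even extensions,
\begin{equation}\label{cut}
\|P_pf-\Op(e^{-(q-p)^2})f\|_\infty\le Ce^{-cp^2}\|f\|_\infty .
\end{equation}
We abbreviate $[v]_x=|v(x)|+|v'(x)|$.

\begin{lemma}\label{pack}
Let $f$ be a trigonometric polynomial with frequencies in $[-1,1]$, let $m$ be a packet, and let $A>0$.
\begin{itemize}
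\item[(1)] Let $J,I$ be bounded open intervals, $J'\subset J$ a compact interval, and $x_1$ the midpoint of $x_0+I$. If $m$ has delays in $2pJ'$, then
\[
[\Op(m)f]_{x_1}\le Cp^C\|U(\cdot)f\|_{L^2(J\times(x_0+I))}+Ce^{-Ap}\|f\|_\infty .
\]
\item[(2)] If $m$ has the single delay $s_0$ and $0<r<\rho$, then for all real $x$
\[
[\Op(m)f]_x\le Ce^{-rp}\sup_{z\in\C}|f(z)|e^{-A\dist(z,[x-|s_0|,x+|s_0|])}+Ce^{-cp^2}\|f\|_\infty .
\]
\end{itemize}
The constants depend on $m$ only through those of Definition \ref{packet}.
\end{lemma}

\begin{proof}
Cauchy's inequalities on discs of radius $1/p$ show that, away from $\partial\Delta_p$, the derivatives of $m$ satisfy bounds of the same form as $m$. In both parts we replace a segment $|q-p|\le\epsilon p$ of the real axis by the other three sides of a rectangle of fixed height $h$. The vertical sides and the rest of the real axis contribute $O(e^{-cp^2})$, because of the Gaussian.

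(1) We have $\Op(m)f=\int\Theta(t)U(t)f\,dt$, where
\[
\Theta(t)=\frac1{2\pi}\int_0^\infty\chi(\sqrt E/p)\,m(\sqrt E)\,e^{itE}\,dE,\qquad|\Theta|\le Cp^C.
\]
Write $(1+t^4)e^{itE}=(1+\partial_E^4)e^{itE}$, integrate by parts, and put $E=q^2$. Deform the contour upwards if $t\ge\sup J$ and downwards if $t\le\inf J$. For small $\epsilon$ and $s\in2pJ'$ we have on the rectangle
\[
|e^{itq^2-isq}|=e^{-(2t\Re q-s)\Im q}\le e^{-cp|\Im q|},
\]
with $c$ independent of $h$. Taking $h$ large gives $|\Theta(t)|\le Ce^{-Ap}(1+t^4)^{-1}$ outside $J$. With \eqref{crude} and Bernstein's inequality, this proves the required bound for the norm of $\Op(m)f$ in $L^2(x_0+I)$. The same bound holds for $H\Op(m)f=\Op(q^2m)f$, and (1) follows.

(2) Now $\Op(m)f=\int\Theta(s)W_f(s,\cdot)\,ds$, with $\Theta(s)=\pi^{-1}\int\chi(q/p)m(q)e^{isq}\,dq$. Move the $s$-contour to $\Im s=r'$, where $r<r'<\rho$. In the integral for $\Theta(s+ir')$, integrate by parts four times against $e^{i(s-s_0)q}$, and deform to $\Im q=A\sgn(s-s_0)$. This gives
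\[
|\Theta(s+ir')|\le C(1+|s-s_0|)^{-4}\big(p^Ce^{-r'p-A|s-s_0|}+e^{-cp^2}\big).
\]
Apply Lemma \ref{wave}. The quantity $f^*(x,s)$ is at most $C\|f\|_\infty$, and also at most $Ce^{A|s-s_0|}$ times the supremum in the statement.
\end{proof}

\begin{remark}\label{ode}
For $f\in L^2$, the Weyl--Titchmarsh expansion writes $\Op(m)f(x)$ as an integral of $\chi(q/p)m(q)\phi(x,q)$ against a measure in $q$, where $H\phi=q^2\phi$ and neither $\phi$ nor the measure depends on $m$. So a linear identity satisfied by all solutions of $H\phi=q^2\phi$ yields an identity for $\Op(m)f$, with the $q$-dependent coefficients placed inside $\Op$. By approximation this remains true for bounded $f$.
\end{remark}

\section{Analytic vectors and analytic potentials}

The theorem of Kotake and Narasimhan \cite{KN} deduces the analyticity of a function from the growth of its iterates under an elliptic operator with analytic coefficients. We need a statement in another direction: the functions are known, and we want the analyticity of the coefficient, with no loss in the radius.

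\begin{theorem}\label{rigid}
Suppose that the functions $H^je_k$, defined successively as distributions, are bounded and satisfy
\[
\|H^je_k\|_\infty\le C(2j)!\,R^{-2j},\qquad j\ge0,\quad k\in[-1,1].
\]
Then $\rho(V)\ge R$.
\end{theorem}

\begin{proof}
Write $f_j=H^je_k$, so that
\begin{equation}\label{rec}
f_j''=Vf_j-f_{j+1}.
\end{equation}
After an arbitrarily small decrease of $R$, the assumed bound holds for $f_j'$ too. When $k=0$ we have $f_0=1$ and $f_1=V$, so \eqref{rec} shows inductively that $V$ and all the $f_j$ are smooth.

\medskip\noindent\emph{Step 1: a local estimate.}
Let $k=0$, and let $z_0$ be real or in a strip where $V$ is holomorphic. Suppose that
\[
|f_j(z_0)|+|f_j'(z_0)|\le B(2j-2)!\,d^{-2j},\qquad j\ge1.
\]
With $D=\max(1,\sqrt{B+1}/d)$, we claim that
\[
|f_j^{(m)}(z_0)|\le B(2j+m-2)!\,d^{-2j}D^m,\qquad j\ge1,\ m\ge0.
\]
This holds for $m=0,1$. Differentiate $f_j''=f_1f_j-f_{j+1}$ $m$ times and use $\binom mi\,i!\,(2j+m-i-2)!\le(2j+m-2)!$. The inductive hypothesis gives
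\[
|f_j^{(m+2)}(z_0)|\le B(B+1)(2j+m)!\,d^{-2j-2}D^m,
\]
which proves the claim. In particular $|V^{(m)}(z_0)|\le Bd^{-2}m!\,D^m$.

Applied at real points, this shows that $\rho>0$. From now on we assume $\rho<R$ and seek a contradiction. For $0\le y<\rho$ put
\[
M(y)=\sup_{|\Im z|\le y}|V(z)|\ge1,\qquad\Lambda(y)=\exp\int_0^y\sqrt{M(\sigma)}\,d\sigma .
\]
The function $M$ is continuous and nondecreasing.

\medskip\noindent\emph{Step 2: growth of the iterates in the strip.}
With $d_0=(R-\rho)/2$, we show that
\begin{equation}\label{side}
|f_j(z)|\le C(2j)!\,d_0^{-2j}\Lambda(y),\qquad|\Im z|\le y<\rho,\quad k\in[-1,1].
\end{equation}
Fix $x\in\R$. Let $\sum_i\alpha_i(z)E^i$ and $\sum_i\beta_i(z)E^i$ be the solutions of $H\phi=E\phi$ with Cauchy data $(1,0)$ and $(0,1)$ at $x$. On $|z-x|=y$ both are bounded by $\Phi(y)$, where $\Phi''=(M+|E|)\Phi$ and $\Phi(0)=\Phi'(0)=1$. Since $M$ is nondecreasing, the Riccati equation for $\Phi'/\Phi$ gives $\Phi'/\Phi\le\sqrt{M+|E|}$. So $\Phi(y)\le\Lambda(y)e^{\rho\sqrt{|E|}}$, and Cauchy's inequalities in $E$ give
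\[
|\alpha_i(z)|+|\beta_i(z)|\le C\Lambda(y)(i+1)\rho^{2i}/(2i)! .
\]
Consider
\[
\tilde f_j(z)=\sum_{i\ge0}\big(f_{i+j}(x)\alpha_i(z)+f_{i+j}'(x)\beta_i(z)\big).
\]
Because $\binom{2i+2j}{2i}(R-d_0)^{2i}d_0^{2j}\le R^{2i+2j}$ and $\rho<R-d_0$, this series converges in $|z-x|<\rho$ and is bounded by $C(2j)!\,d_0^{-2j}\Lambda(|z-x|)$. We have $H\alpha_0=H\beta_0=0$, $H\alpha_{i+1}=\alpha_i$ and $H\beta_{i+1}=\beta_i$. Hence the $\tilde f_j$ satisfy \eqref{rec}, with the same Cauchy data at $x$ as the $f_j$. These conditions determine all Taylor coefficients, so $\tilde f_j=f_j$. Taking $x=\Re z$ proves \eqref{side}.

\medskip\noindent\emph{Step 3: $M(y)\le C(\rho-y)^{-3}$.}
Suppose not. We select points as in Zalcman's rescaling lemma \cite{Z}. Given $y_1<\rho$, let $y_0$ maximize $M(y)(y_1-y)^3$ on $[0,y_1]$, and put
\[
d=y_1-y_0,\qquad M_0=M(y_0),\qquad\lambda=d\sqrt{M_0}.
\]
As $y_1\uparrow\rho$ we have $M_0d^3\to\infty$. Hence $y_0\to\rho$, $d\to0$ and $\lambda\to\infty$. From $M(y)\le M_0d^3(y_1-y)^{-3}$ we get
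\[
M(y_0+d/2)\le8M_0,\qquad\Lambda(y_0+d/2)\le e^{3\lambda}.
\]
Choose $z_0$ with $|\Im z_0|\le y_0$ and $|V(z_0)|\ge3M_0/4$. By the Schwarz lemma, $|V|\ge M_0/2$ on $|z-z_0|\le d/128$.

Take $k=0$, write $|f|_s$ for the supremum of $|f|$ on $|z-z_0|\le s$, and set $v_j=M_0^{-j}|f_j|_{d/128}$. For $j\le\lambda$ we have the two bounds
\begin{equation}\label{two}
v_j\le40^j,\qquad v_j\le Ce^{3\lambda}(2d/d_0)^{2j}.
\end{equation}
The second is a consequence of \eqref{side}. For the first, shrink the radius from $d/2$ to $d/4$ in $j$ equal steps. Each application of $H$ costs at most $8M_0+32j^2/d^2\le40M_0$.

Now read \eqref{rec} as $f_j=(f_{j+1}+f_j'')/V$. With $h=40/\sqrt{M_0}$ and $h\le s\le d/128$, it gives
\[
|f_j|_{s-h}\le\frac2{M_0}|f_{j+1}|_s+\frac1{400}|f_j|_s .
\]
Iterate this $N=\lfloor\lambda/5120\rfloor$ times. Use the first bound in \eqref{two} for $j\le N/2$ and the second for $j>N/2$:
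\[
1=|f_0(z_0)|\le\sum_{j=0}^N\binom Nj2^j400^{j-N}v_j\le(4/5)^{N/2}+Ce^{3\lambda}(6d/d_0)^N .
\]
The right side tends to zero as $y_1\uparrow\rho$, which is absurd.

\medskip\noindent\emph{Step 4: $M$ is bounded.}
Here we use the whole interval of frequencies. The expression
\[
e^{-ikz}(H-k^2)^{m+1}e^{ikz}=(H-2ik\partial_z)^mV
\]
is a polynomial in $k$ of degree at most $m$, and its coefficient of $k^m$ is $(-2i)^mV^{(m)}(z)$. By Chebyshev's inequality this coefficient is at most $2^m$ times the supremum of the polynomial on $[-1,1]$. Thus \eqref{side} and Step 3 give
\begin{equation}\label{gevrey}
|V^{(m)}(z)|\le C^mm^{2m}\exp\big(C(\rho-|\Im z|)^{-1/2}\big),\qquad m\ge1.
\end{equation}

Take $\theta\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\theta(\xi-l)=1$, and let $\Pi_l$ be the Fourier multiplier with symbol $\theta(\xi-l)$. Fix $|y|<\rho$. For large $|l|$ let $y'=-\sgn(l)(\rho-|l|^{-2/3})$. Then $\Pi_lV(\cdot+iy)$ is obtained from $V^{(m)}(\cdot+iy')$ by the multiplier
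\[
\theta(\xi-l)\,e^{(y'-y)\xi}(i\xi)^{-m}.
\]
Its support has length at most two, so its norm on $L^\infty$ is controlled by its $C^2$ norm, which is at most $Cm^2(2/|l|)^me^{C|l|^{1/3}}$. By \eqref{gevrey},
\[
\|\Pi_lV(\cdot+iy)\|_\infty\le(C_1m^2/|l|)^me^{C|l|^{1/3}}.
\]
The choice $m=\lfloor(|l|/(eC_1))^{1/2}\rfloor$ bounds this by $Ce^{-c|l|^{1/2}}$, uniformly in $y$. For the finitely many remaining $l$, apply the multiplier $\theta(\xi-l)e^{-y\xi}$ to $V$. Summing over $l$ shows that $V$ is bounded on $|\Im z|<\rho$.

\medskip\noindent\emph{Step 5: conclusion.}
Now $\Lambda$ is bounded. By \eqref{side}, and by \eqref{rec} on horizontal lines, the hypothesis of Step 1 holds with the same $B$ and $d$ at all points of $|\Im z|<\rho$. So the Taylor series of $V$ at these points converge, with a common bound, on discs of a common radius. They extend $V$ boundedly to a wider strip, contrary to the definition of $\rho$.
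\end{proof}

\begin{remark}\label{lame}
One frequency would not suffice. Let $V(x)=6\wp(x+ib)$, where $\wp$ has periods $2\pi$ and $2ib$, $b>0$. Since $\wp''=6\wp^2-g_2/2$, the span of $1$ and $V$ is invariant under $H$. Thus $\|H^je_0\|_\infty\le C^j$, although $\rho(V)=b$.
\end{remark}

\section{Schr\"odinger equation and the lifetime of superoscillations}

Recall $T$ and $\Gamma$ from \eqref{T}. For a center $x_0\in\R$ we set
\[
\psi_n^{x_0}(t,x)=\big(U(t)F_n(\cdot-x_0)\big)(x_0+x),\qquad
\psi^{x_0}(t,x)=\big(U(t)e_a(\cdot-x_0)\big)(x_0+x).
\]
These are the evolutions of $F_n$ and $e_a$ in the potential $V(\cdot+x_0)$.

\subsection{Persistence}

\begin{proposition}\label{cont}
Let $B,t_0>0$ and $2Bt_0<r<\rho$. Let $f$ be a trigonometric polynomial with real frequencies such that $|f(z)|\le e^{B|\Re z|}$ for $|\Im z|\le r+2$. Then
\[
|U(t)f(y)|+|\partial_tU(t)f(y)|\le Ce^{B|y|},\qquad|t|\le t_0,\ y\in\R.
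\]
The constant is independent of $f$ and is the same for all translates of $V$.
\end{proposition}

\begin{proof}
The functions $\pi^{-1/2}\int_0^Nh_p\,dp$ are bounded in $C^2$ and tend pointwise to $1$. So \eqref{off} gives $U(t)f=\pi^{-1/2}\int_0^\infty P_pU(t)f\,dp$ in $L^2_{\rm loc}$. By \eqref{basic}, the integrand at $y$ is at most $C(1+p)e^{-(r-2Bt_0)p}e^{B|y|}$. Differentiating \eqref{kernel} in $t$ only adds polynomial factors.
\end{proof}

\begin{theorem}\label{persist}
Let $V\in L^\infty(\R)$ be real and $a>1$. On every compact subset of $(-T,T)\times\R$,
\[
\sup_{x_0\in\R}|\psi_n^{x_0}(t,x)-\psi^{x_0}(t,x)|\le C/n .
\]
\end{theorem}

\begin{proof}
Given $0<t_0<T$, choose $B>\kappa$ with $2Bt_0<\rho$. By Lemma \ref{Fn}(2), Proposition \ref{cont} applies to $cn(F_n-e_a)$.
\end{proof}

\begin{remark}\label{entirek}
If $\rho=\infty$, the integral in the proof of Proposition \ref{cont} converges for $f=e_k$, locally uniformly in $k\in\C$. So $U(t)e_k$ is entire in $k$. The loss of analyticity stated in \cite[\S2]{regular} for nonconstant smooth periodic potentials therefore does not occur for entire ones, such as $\cos x$.
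\end{remark}

\subsection{Breakdown}

A set $X\subset\R$ is \emph{relatively dense} if, for some $L>0$, it meets every interval of length $L$.

\begin{theorem}\label{break}
Let $V\in L^\infty(\R)$ be real, $a>1$, and $X$ relatively dense. Let $J,I$ be bounded open intervals and $t_J=\sup_{t\in J}|t|$. Then
\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac1n\log^+\sup_{x_0\in X}\|\psi_n^{x_0}\|_{L^2(J\times I)}=\Gamma(t_J).
\end{equation}
\end{theorem}

When $\rho>0$ we shall separate the two directions of propagation by the classical device of optimally truncated WKB solutions.

\begin{lemma}\label{wkb}
Let $\rho>0$. There is $c_0>0$ such that for large $p$ there are functions $\mu_\pm(x,q)$, smooth in $x\in\R$ and holomorphic in $q\in\Delta_p$, with
\[
|\mu_\pm\mp iq|\le C/p,\qquad
\mu_\pm'+\mu_\pm^2=V-q^2+\varepsilon_\pm,\qquad|\varepsilon_\pm|\le Ce^{-c_0p}.
\]
\end{lemma}

\begin{proof}
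Fix $0<r_0<\rho$ and a bound $B$ for $|V|$ on $|\Im z|\le r_0$. Put $\nu_0=0$ and $\nu_{j+1}=(V-\nu_j'-\nu_j^2)/(\pm2iq)$. By induction,
\[
|\nu_{j+1}-\nu_j|\le2^{-j}B/p\qquad\text{on }|\Im z|\le r_0-4j/p.
\]
Indeed $|2q|\ge p$ and $|\nu_j|\le2B/p$, so by Cauchy's inequality each step multiplies the bound by at most $p^{-1}(p/4+4B/p)\le1/2$. Take $j=\lfloor r_0p/8\rfloor$ and $\mu_\pm=\pm iq+\nu_j$. Then $\varepsilon_\pm=\pm2iq(\nu_j-\nu_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{break}]
\emph{Step 1: the upper bound.}
If $\rho=0$, then $\Gamma=\log a$ and \eqref{crude} suffices. If $\rho>0$, let $G(u)=\max_{|v|\le u}|g(v)|$, the maximum being over real $v$. Integrating \eqref{basic} in $p$ and using Lemma \ref{Fn}(1), we get on $J\times I$, for $0<r'<r<\rho$,
\[
|\psi_n^{x_0}|\le C\int_0^\infty(1+p)e^{-rp}G(2t_Jp/n)^n\,dp
\le C\exp\Big(n\max_{0\le u\le\pi/2}\Big\{\log|g(u)|-\frac{r'u}{2t_J}\Big\}\Big).
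\]
Letting $r'\uparrow\rho$ gives the upper bound in \eqref{rate}.

Suppose that the inequality is strict. Then $\rho<\infty$, and there are $\tau\in J\setminus\{0\}$ and $0\le\gamma<\Gamma(|\tau|)$ such that
\begin{equation}\label{hyp}
\|\psi_n^{x_0}\|_{L^2(J\times I)}\le Ce^{\gamma n},\qquad n\ge1,\ x_0\in X.
\end{equation}
In Steps 2 and 3 we find $\delta>0$, an interval $K\subset[-1,1]$ and integers $n=n(p)$ comparable to $p$ such that, for every admissible $r$ and all large $p$,
\begin{equation}\label{goal}
\|P_pe_{k_j}\|_\infty\le Ce^{-rp-\delta n}\qquad\text{whenever }k_j=1-2j/n\in K.
\end{equation}
The constants $C$ may depend on $r$. The intervals and the positive numbers $\delta,\delta_1,\delta_2,\dots$ will not. As before, $x_1$ is the midpoint of $x_0+I$.

\medskip\noindent\emph{Step 2: proof of \eqref{goal} when $\rho=0$.}
Here $\gamma<\log a$. Choose $\epsilon>0$ with $J'=[\tau-\epsilon,\tau+\epsilon]\subset J$. Put $n=\lfloor\epsilon p/\pi\rfloor$ and $m(q)=e^{-(q-p)^2-2i\tau pq}$. For fixed $y\in\R$ consider
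\[
\beta(\xi)=\big(\Op(m)F_n(\cdot-y+\xi)\big)(y)=\sum_jC_jc_je^{ik_j\xi},\qquad c_j=e^{-ik_jy}\Op(m)e_{k_j}(y).
\]
By \eqref{sup}, $|c_j|\le Cp^C$.

Let $\xi=y-x_0$ with $x_0\in X$ and $|\xi|\le\pi n$, so that $|y-x_1|\le2\epsilon p$. Every solution of $H\phi=q^2\phi$ satisfies $\phi(y)=A_1(q)\phi(x_1)+A_2(q)\phi'(x_1)$, with $A_1,A_2$ entire. Variation of constants and Gronwall's inequality give on $\Delta_p$
\[
|A_i(q)|\le\exp\big(|y-x_1|(|\Im q|+\|V\|_\infty/|q|)\big)\le Ce^{2\epsilon p|\Im q|}.
\]
So the $mA_i$ are packets with delays in $2pJ'$. Remark \ref{ode}, Lemma \ref{pack}(1) and \eqref{hyp} yield $|\beta(\xi)|\le Cp^Ce^{\gamma n}$ at these sample points $\xi$.

Let $\beta_0$ be the part of $\beta$ with $|k_j-1/a|\le1/(2L)$. By Lemma \ref{Fn}(3), $|\beta-\beta_0|\le Ca^ne^{-\delta_1n}$ on $\R$. The function $|\beta_0|$ has period $\pi n$, so it attains its maximum within distance $L$ of a sample point. By Bernstein's inequality for $e^{-i\xi/a}\beta_0$, its value at that sample point is at least half the maximum. Hence $|\beta|\le Ca^ne^{-\delta_2n}$ on $\R$.

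Since $y$ is arbitrary, Lemma \ref{Fn}(4) gives $\|\Op(m)e_{k_j}\|_\infty\le Ce^{-\delta_2n/2}$ for $k_j$ in an interval $K$. Apply the function $\tilde\chi(q/p)e^{2i\tau pq}$ of $\sqrt H$, where $\tilde\chi\in C_c^\infty(0,\infty)$ equals one on the support of $\chi$. By \eqref{sup} this costs a power of $p$. Now \eqref{cut} gives \eqref{goal}.

\medskip\noindent\emph{Step 3: proof of \eqref{goal} when $\rho>0$.}
Let $u_*$ attain the maximum defining $\Gamma(|\tau|)$. Then $u_*>0$ because $\Gamma(|\tau|)>0$, and $u_*<\pi/2$ because $|g|$ is stationary at $\pi/2$. Put $n=\lfloor2|\tau|p/u_*\rfloor$, so that
\begin{equation}\label{balance}
e^{n\Gamma(|\tau|)}\le Ce^{-\rho p}|g(u_*)|^n .
\end{equation}
Fix $y\in\R$, let $w(q)=e^{-(q-p)^2}/(\mu_+(y,q)-\mu_-(y,q))$, and define
\[
\ell_\pm f=(\Op(w)f)'(y)-\Op\big(w\mu_\pm(y,\cdot)\big)f(y).
\]
Then
\begin{equation}\label{split}
\ell_-f-\ell_+f=\Op(e^{-(q-p)^2})f(y).
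\end{equation}
The functions
\[
b_\pm(u)=e^{rp}g(u)^{-n}\,\ell_\pm F_n(\cdot-y+nu)
\]
are holomorphic and $\pi$-periodic in $|\Im u|<\eta$. They are bounded there by a constant, by Lemma \ref{Fn}(1) and Lemma \ref{pack}(2) with $s_0=0$ and $A=A_0$. The last term in Lemma \ref{pack}(2) is negligible, since the supremum of $F_n$ on a line $|\Im z|<n\eta$ and the factor $|g(u)|^{-n}$ are both at most $e^{Cp}$.

We next show that $b_\pm$ is small at many points. If $H\phi=q^2\phi$, then $Z=\phi'-\mu_\pm\phi$ satisfies $Z'=-\mu_\pm Z-\varepsilon_\pm\phi$. Integrate this equation from $x_1$ to $y$ and use Remark \ref{ode}. With
\[
w_x(q)=w(q)\exp\Big(-\int_x^y\mu_\pm(x',q)\,dx'\Big)
\]
we obtain
\begin{equation}\label{transport}
\begin{split}
\ell_\pm f={}&(\Op(w_{x_1})f)'(x_1)-\Op\big(w_{x_1}\mu_\pm(x_1,\cdot)\big)f(x_1)\\
&-\int_{x_1}^y\Op\big(w_x\varepsilon_\pm(x,\cdot)\big)f(x)\,dx .
\end{split}
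\end{equation}
When $|y-x|\le Cp$, Lemma \ref{wkb} shows that $w_x$, $w_x\mu_\pm$ and $e^{c_0p}w_x\varepsilon_\pm$ are packets with the single delay $\pm(y-x)$.

Let $K_\pm\subset(-\pi/2,\pi/2)$ be a small compact interval around $\pm u_*\sgn\tau$. Take $x_0\in X$ with $u=(y-x_0)/n\in K_\pm$, and let $f=F_n(\cdot-x_0)$. Then $\pm(y-x_1)/(2p)$ lies in a fixed compact subinterval of $J$. By Lemma \ref{pack}(1) and \eqref{hyp}, the first two terms of \eqref{transport} are $O(p^Ce^{\gamma n})$.

For $x$ between $x_1$ and $y$, all points of $[x-|y-x|,x+|y-x|]$ are within $n|u|+C$ of $x_0$. By the monotonicity of $|g|$ and Lemma \ref{Fn}(1), the supremum in Lemma \ref{pack}(2) is at most $C|g(u)|^n$. So the integral in \eqref{transport} is $O(pe^{-(r+c_0)p}|g(u)|^n)$. Using \eqref{balance} and $r<\rho$, we conclude that
\[
|b_\pm(u)|\le Cp^C\Big(e^{n(\gamma-\Gamma(|\tau|))}\Big|\frac{g(u_*)}{g(u)}\Big|^n+e^{-c_0p}\Big)\le Ce^{-\delta_3n},
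\]
provided $K_\pm$ is small enough.

The points $(y-x_0)/n$, $x_0\in X$, meet every interval of length $L/n$. Lemma \ref{small} and periodicity therefore give $|b_\pm|\le Ce^{-\delta_4n}$ on $\R$. In particular,
\[
\sup_{\xi\in\R}\Big|\sum_jC_j\big(e^{-ik_jy}\ell_\pm e_{k_j}\big)e^{ik_j\xi}\Big|\le Ce^{-rp}a^ne^{-\delta_4n}.
\]
All the bounds are uniform in $y$. Lemma \ref{Fn}(4), \eqref{split} and \eqref{cut} now prove \eqref{goal}.

\medskip\noindent\emph{Step 4: the contradiction.}
By \eqref{kernel} and \eqref{basic} with $t=0$, the function $k\mapsto e^{rp}e^{-iky}P_pe_k(y)$ is entire, and it is bounded on $|k|<2$ uniformly in $p$ and $y$. By \eqref{goal} and Lemma \ref{small},
\[
\|P_pe_k\|_\infty\le Ce^{-(r+\delta_5)p},\qquad k\in[-1,1],\ p\ge0.
\]
Since $\delta_5$ does not depend on $r$, we can choose an admissible $r$ and a number $R$ with $\rho<R<r+\delta_5$. Fourier inversion in \eqref{kernel} at $t=0$ gives
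\[
e^{-s^2/4}W_{e_k}(s,\cdot)=\pi^{-1/2}\int_0^\infty\cos(ps)P_pe_k\,dp .
\]
So $s\mapsto W_{e_k}(s,\cdot)$ extends to an $L^\infty$-valued holomorphic function near $|s|\le R$, bounded there uniformly in $k$. It solves $W_{ss}=-HW$ with $W(0)=e_k$, and Cauchy's inequalities give $\|H^je_k\|_\infty\le C(2j)!\,R^{-2j}$. Theorem \ref{rigid} yields $\rho\ge R$, a contradiction.
\end{proof}

\subsection{Applications}

Following the usual convention (see \cite{S}), we say that $Y_n\to e_a$ in $\mathcal A_1$ if $\sup_{z\in\C}|Y_n(z)-e^{iaz}|e^{-B|z|}\to0$ for some $B$. By Lemma \ref{Fn}, the sequence $F_n$ has this property.

\begin{corollary}
Let $V$ be real, bounded and periodic. Then \eqref{intro} holds, and the following are equivalent.
\begin{itemize}
\item[(1)] $V$ agrees almost everywhere with an entire function.
\item[(2)] Whenever trigonometric polynomials $Y_n$ with frequencies in $[-1,1]$ converge in $\mathcal A_1$ to some $e_a$, $a>1$, we have $U(t)Y_n\to U(t)e_a$ locally uniformly on $\R^2$.
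\item[(3)] For some $a>1$ and some bounded open interval $I$, the sequence $U(\cdot)F_n$ is bounded in $L^2((0,t_0)\times I)$ for every $t_0>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Take for $X$ the multiples of a period. Then $\psi_n^{x_0}=\psi_n^0$, and \eqref{rate} becomes \eqref{intro}. A periodic entire function has $\rho=\infty$, so (1) implies (2) by Proposition \ref{cont}. Clearly (2) implies (3). By \eqref{intro}, (3) forces $\Gamma\equiv0$, that is, $\rho=\infty$.
\end{proof}

\begin{example}
In the Mathieu potential $\cos x$, superoscillations last forever. In the potential $1/(\cosh b-\cos x)$, $b>0$, the lifetime of $F_n$ is exactly $b/(2\kappa)$. In a periodic array of square wells, or in any smooth periodic potential that is not analytic, the lifetime is zero, and the growth rate in \eqref{intro} is $\log a$ on every rectangle. None of this depends on the size of a nonzero coupling constant.
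\end{example}

\begin{corollary}
Let $V$ be real and Bohr almost periodic, and fix $a>1$. Then \eqref{intro} holds for a residual set of potentials in the hull of $V$.
\end{corollary}

\begin{proof}
The hull is the uniform closure of the translates of $V$. By Montel's theorem and minimality, $\rho$ is constant on it, so the upper bound holds everywhere. By \eqref{off} and strong convergence of the functional calculus, $\|U(\cdot)F_n\|_{L^2(J\times I)}$ is a continuous function on the hull. For $0\le\gamma<\Gamma(t_J)$, the set where this norm is at most $Ne^{\gamma n}$ for all $n$ is therefore closed. It has empty interior by Theorem \ref{break}, because $V(\cdot+x_0)$ visits any nonempty open set for a relatively dense set of $x_0$. Take the union over integers $N$, rational $\gamma$ and rectangles with rational vertices. The continuity of $\Gamma$ handles all other rectangles.
\end{proof}

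At one fixed center, the sufficient condition tolerates rough perturbations.

\begin{corollary}
Let $V=V_1+V_2$ with $V_1,V_2$ real and bounded, and $|V_2(x)|\le Ce^{-B|x|}$ for some $B>\kappa$. Then $U(t)F_n-U(t)e_a=O(1/n)$, locally uniformly for $|t|<\rho(V_1)/(2\kappa)$ and $x\in\R$.
\end{corollary}

\begin{proof}
Let $U_1$ be the evolution for $V_1$ and $f=F_n-e_a$. Apply Proposition \ref{cont} with an exponent slightly larger than $\kappa$. It shows that $V_2U_1(s)f$ and its $s$-derivative are $O(1/n)$ in $L^2(\R)$. Hence
\[
U(t)f-U_1(t)f=-i\int_0^te^{-i(t-s)H}V_2U_1(s)f\,ds
\]
and its $t$-derivative are $O(1/n)$ in $L^2(\R)$. By the equation, the difference is $O(1/n)$ in $W^{2,2}(\R)$, and so uniformly. Theorem \ref{persist} for $V_1$ completes the proof.
\end{proof}

\begin{remark}
Suppose that for every $r$ the bounded potential $V$ extends to a bounded holomorphic function on two half-strips $|\Im z|<r$, $|\Re z|>x_r$. Apply Cauchy's formula with the kernel $e^{-(\zeta-z)^2}/(\zeta-z)$ on slightly smaller half-strips. The horizontal sides give a real $V_1$ with $\rho(V_1)\ge r-1$, and $V-V_1$ has Gaussian decay. So superoscillations at a fixed center persist for all times. This covers the step and P\"oschl--Teller potentials, known from their Green's functions \cite{ABCS,S}, as well as all bounded rational potentials and all bounded compactly supported perturbations of these.
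\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCS} Y. Aharonov, J. Behrndt, F. Colombo, P. Schlosser, {\em A unified approach to Schr\"odinger evolution of superoscillations and supershifts}, J. Evol. Equ. {\bf 22} (2022), 26.

\bibitem{memoir} Y. Aharonov, F. Colombo, I. Sabadini, D.C. Struppa, J. Tollaksen, {\em The mathematics of superoscillations}, Mem. Amer. Math. Soc. {\bf 247} (2017); arXiv:1511.01938.

\bibitem{BP} M.V. Berry, S. Popescu, {\em Evolution of quantum superoscillations, and optical superresolution without evanescent waves}, J. Phys. A {\bf 39} (2006), 6965--6977.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, {\em Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. {\bf 17} (1982), 15--53.

\bibitem{Talbot} F. Colombo, I. Sabadini, D.C. Struppa, A. Yger, {\em Gauss sums, superoscillations and the Talbot carpet}, J. Math. Pures Appl. {\bf 147} (2021); arXiv:2008.12929.

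\bibitem{regular} F. Colombo, I. Sabadini, D.C. Struppa, A. Yger, {\em Analyticity and supershift with regular sampling}, arXiv:2310.11528.

\bibitem{KN} T. Kotake, M.S. Narasimhan, {\em Regularity theorems for fractional powers of a linear elliptic operator}, Bull. Soc. Math. France {\bf 90} (1962), 449--471.

\bibitem{PW} E. Pozzi, B.D. Wick, {\em Persistence of superoscillations under the Schr\"odinger equation}, Evol. Equ. Control Theory {\bf 11} (2022).

\bibitem{S} P. Schlosser, {\em Time evolution of superoscillations for the Schr\"odinger equation on $\R\setminus\{0\}$}, arXiv:2203.10055.

\bibitem{Z} L. Zalcman, {\em A heuristic principle in complex function theory}, Amer. Math. Monthly {\bf 82} (1975), 813--817.

\end{thebibliography}
\end{document}
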